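\documentclass{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\abs#1{\left|#1\right|}
\def\norm#1{\left\|#1\right\|}
\def\Cnt#1{{\mathcal C}^{#1}}
\def\csub{\Subset}
\def\eps{\varepsilon}
\def\Gen{{\mathcal G}}
\def\Genld{\Gen_{\mathrm{ld}}}
\def\Gensm{\Gen_{\mathrm{sm}}}
\def\GenC{\widetilde\C}
\def\Ord{\mathrm O}
\DeclareMathOperator\id{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The isomorphism problem for Colombeau algebras]{The isomorphism problem for algebras of Colombeau generalized functions}
\author{Claude}
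\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the special Colombeau algebra does not determine the underlying manifold. For each $d\ge4$, there are continuum many open subsets of $\R^d$ with pairwise non-isomorphic fundamental groups and isomorphic algebras. In high dimensions, there are also continuum many homeomorphic, pairwise non-diffeomorphic manifolds with isomorphic algebras. We give a geometric condition that is necessary and sufficient for two Colombeau algebras to be isomorphic, and deduce that surfaces and interiors of compact manifolds of any dimension are determined by their algebras. We also show that the variant of the algebra with smooth parameter dependence determines every manifold up to diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}
A smooth manifold can be recovered from its algebra of smooth functions: every isomorphism $\Cnt\infty(Y)\to\Cnt\infty(X)$ is the pullback by a diffeomorphism $X\to Y$ (see \cite{Grabowski,Mrcun} for the most general form). This classical theorem says two things. It describes the isomorphisms, and it shows that the algebra is a complete invariant of the manifold.

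For the special algebra $\Gen(X)$ of nonlinear generalized functions of J.F.~Colombeau \cite{Colombeau,GKOS}, the analogue of the first statement is known. H.~Vernaeve \cite{Vernaeve} proved that each isomorphism $\Gen(Y)\to\Gen(X)$ is the pullback by an invertible, locally defined generalized function from $X$ to $Y$. A.~Burtscher \cite{Burtscher} obtained the corresponding result for the algebra $\Gensm(X)$, whose representatives depend smoothly on the regularization parameter \cite{BK}. A generalized function, however, is a net of maps that need not converge. The only relation between $X$ and $Y$ that these papers derive from an arbitrary isomorphism is $\dim X=\dim Y$. Whether the algebra determines the manifold is left undecided, and we know of no later work that decides it.

We show that the answer is negative for $\Gen(X)$, already for open subsets of Euclidean space. For each $d\ge4$, there are continuum many connected open subsets of $\R^d$ that have isomorphic Colombeau algebras and pairwise non-isomorphic fundamental groups (theorem~\ref{open sets}). Knowledge of the topology does not repair this: in all sufficiently high dimensions, there are continuum many homeomorphic, pairwise non-diffeomorphic manifolds with isomorphic algebras (theorem~\ref{exotic}). For $\Gensm(X)$, on the other hand, the answer is positive for all manifolds (theorem~\ref{smooth parameter}). So the two versions of the theory differ in the geometric information they carry.

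We also determine exactly what $\Gen(X)$ retains of $X$. Two manifolds have isomorphic algebras iff they are \emph{asymptotically diffeomorphic}, a condition that involves neither generalized functions nor growth estimates (theorem~\ref{classification}). This condition implies that $X$ and $Y$ are diffeomorphic if $\dim X\le2$, or if $X$ is closed or the interior of a compact manifold with boundary (theorem~\ref{rigidity}). In particular, the algebra distinguishes $\R^4$ from every exotic $\R^4$. Dimension three is the only one in which we cannot decide whether all manifolds are determined by their algebras.

The method is to remove all quantitative conditions by letting the parameter run slowly. What remains is the problem of assembling partial diffeomorphisms, given on larger and larger compact sets, into a global one. Smooth parameter dependence supplies isotopies that allow this. Without them there is an obstruction, similar to the one responsible for non-equivalent spaces of the same $n$-type for all $n$ \cite{Gray,Wilkerson}. To realize it, we use the complement of the dyadic solenoid, Pontrjagin's torsion-free groups of rank two \cite{Pontrjagin}, and Milnor's topologically trivial vector bundle with a non-zero Pontrjagin class \cite{Milnor}.

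\section{Preliminaries}
Manifolds are smooth, Hausdorff, second countable, non-empty, of constant finite dimension and, unless stated otherwise, without boundary. We write $K\csub X$ if $K$ is a compact subset of $X$, and $K^\circ$ for its interior. An exhaustion of $X$ is a sequence of sets $K_j\csub X$ with $K_j\subseteq K_{j+1}^\circ$ and union $X$. By $\Z_p$ we mean the $p$-adic integers.

Where convenient, $X$ is regarded as a closed submanifold of a Euclidean space, with the induced metric. For $u\in\Cnt\infty(X)$, put $\norm u_{K,k}=\max_{j\le k}\sup_K\abs{\nabla^ju}$. A net $(u_\eps)_{\eps\in(0,1)}$ of smooth complex-valued functions on $X$ is \emph{moderate} if
\[
(\forall K\csub X)(\forall k\in\N)(\exists N\in\N)\big(\norm{u_\eps}_{K,k}=\Ord(\eps^{-N})\text{ as }\eps\to0\big).
\]
A moderate net is \emph{negligible} if $\norm{u_\eps}_{K,0}=\Ord(\eps^m)$ for all $K\csub X$ and $m\in\N$. In that case all its derivatives satisfy the same estimates \cite[Thm.~1.2.3]{GKOS}. The algebra $\Gen(X)$ consists of the moderate nets modulo the negligible ones. Nets of constants give the ring $\GenC$ of generalized numbers. If we only admit nets that are smooth in $(\eps,x)$, we obtain $\Gensm(X)\subseteq\Gen(X)$ and $\GenC_{\mathrm{sm}}\subseteq\GenC$ \cite{BK}. As in \cite{Vernaeve,Burtscher}, isomorphisms are understood to be linear over $\GenC$, resp.\ $\GenC_{\mathrm{sm}}$.

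A net of smooth maps $f_\eps\colon U_\eps\to Y$, defined on open sets $U_\eps\subseteq X$, is \emph{c-bounded} if for each $K\csub X$ there is $L\csub Y$ such that
\[
K\subseteq U_\eps\quad\text{and}\quad f_\eps(K)\subseteq L\qquad\text{for all sufficiently small }\eps.
\]
We use the same term for sequences $(f_n)_n$, with $n\to\infty$ in place of $\eps\to0$. Whenever we write $f_\eps(K)$, it is understood that $K\subseteq U_\eps$. The c-bounded nets whose components satisfy the moderateness estimates represent the elements of $\Genld[X,Y]$. Those with $U_\eps=X$ for all $\eps$ represent the elements of $\Gen[X,Y]$. For $f\in\Genld[X,Y]$ and $v\in\Gen(Y)$, the composition $v\circ f\in\Gen(X)$ is represented on each relatively compact open set by $v_\eps\circ f_\eps$, for small $\eps$.

We will use the following two results. Their numbers refer to the arXiv versions.

\begin{thm}\label{pullback}
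\hfil
\begin{enumerate}
\item {\rm(\cite[Cor.~5.2]{Vernaeve})} For each isomorphism $\phi\colon\Gen(Y)\to\Gen(X)$, there are $f\in\Genld[X,Y]$ and $g\in\Genld[Y,X]$ such that $\phi(v)=v\circ f$ and $\phi^{-1}(u)=u\circ g$ for all $v$, $u$.
\item {\rm(\cite[Thm.~4.6]{Burtscher})} The same holds for each isomorphism $\phi\colon\Gensm(Y)\to\Gensm(X)$. In this case $f$ and $g$ have representatives that are smooth maps $(0,1)\times X\to Y$, resp.\ $(0,1)\times Y\to X$.
\end{enumerate}
\end{thm}

\section{Asymptotic diffeomorphisms}
\begin{df}
An \emph{asymptotic diffeomorphism} from $X$ to $Y$ is a sequence of diffeomorphisms $f_n\colon U_n\to V_n$ between open sets $U_n\subseteq X$ and $V_n\subseteq Y$ such that both $(f_n)_n$ and $(f_n^{-1})_n$ are c-bounded. If there is one, we call $X$ and $Y$ \emph{asymptotically diffeomorphic}.
\end{df}
No compatibility between $f_n$ and $f_{n+1}$ is required. The condition on the inverses says that each $L\csub Y$ lies in $f_n(K)$ for some fixed $K\csub X$ and all large $n$. Using this and the c-boundedness of $(f_n)_n$ alternately, we find exhaustions $(K_j)_{j\ge1}$ of $X$ and $(L_j)_{j\ge1}$ of $Y$ by compact submanifolds with boundary such that, with $L_0=\emptyset$,
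\begin{equation}\label{interlace}
L_{j-1}\subseteq f_n(K_j^\circ),\qquad f_n(K_j)\subseteq L_j^\circ
\end{equation}
for each $j$ and all $n$ that are sufficiently large, depending on $j$.

\begin{lemma}\label{inverse pair}
Let $f\in\Genld[X,Y]$ and $g\in\Genld[Y,X]$ satisfy $(u\circ g)\circ f=u$ and $(v\circ f)\circ g=v$ for all $u\in\Cnt\infty(X)$, $v\in\Cnt\infty(Y)$. Then the following hold for any representatives.
\begin{enumerate}
\item $g_\eps\circ f_\eps\to\id_X$ and $f_\eps\circ g_\eps\to\id_Y$ in the $\Cnt1$-sense on compact sets.
\item If $U\subseteq X$ is open and relatively compact, then $f_\eps$ maps $U$ diffeomorphically onto an open subset of $Y$, for small $\eps$.
\item For each $L\csub Y$ there is $K\csub X$ such that $L\subseteq f_\eps(K)$, for small $\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u$ run through the coordinate functions of the Euclidean space containing $X$. By assumption, $(u\circ g_\eps\circ f_\eps-u)_\eps$ is negligible on each relatively compact open set, and hence so are its first derivatives. The other statement follows by symmetry.

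(2) By part~1 and lemma~\ref{near identity}, $g_\eps\circ f_\eps$ is an injective immersion on $U$ for small $\eps$. So the same is true of $f_\eps$. By symmetry, $\dim X=\dim Y$, and the claim follows.

(3) Let $L'$ be a compact neighbourhood of $L$, and choose $K\csub X$ with $g_\eps(L')\subseteq K$ for small $\eps$. By lemma~\ref{near identity}, $L\subseteq f_\eps(g_\eps(L'))\subseteq f_\eps(K)$ for small $\eps$.
\end{proof}

\begin{thm}\label{classification}
The algebras $\Gen(X)$ and $\Gen(Y)$ are isomorphic iff $X$ and $Y$ are asymptotically diffeomorphic.
\end{thm}
\begin{proof}
Given an isomorphism, take $f$ and $g$ from theorem~\ref{pullback}. Let $(U_n)_n$ be an increasing sequence of relatively compact open sets with union $X$. By lemma~\ref{inverse pair}(2), there are $\eps_n\to0$ such that the restriction $F_n$ of $f_{\eps_n}$ to $U_n$ is a diffeomorphism onto an open set. The sequence $(F_n)_n$ is c-bounded because $f$ is. If $L$ and $K$ are as in lemma~\ref{inverse pair}(3), then $K\subseteq U_n$ and $L\subseteq F_n(K)$ for large $n$. So $(F_n^{-1})_n$ is c-bounded too.

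Conversely, let $f_n\colon U_n\to V_n$ be an asymptotic diffeomorphism. Choose exhaustions $(K_n)_n$ of $X$ and $(L_n)_n$ of $Y$. After passing to a subsequence of $(f_n)_n$, we have $K_n\subseteq U_n$ and $L_n\subseteq V_n$. Choose $\eps_n\in(0,1)$ decreasing strictly to $0$ such that
\[
1+\norm{f_n}_{K_n,n}+\norm{f_n^{-1}}_{L_n,n}\le\abs{\log\eps_n}.
\]
Put $n(\eps)=n$ for $\eps_{n+1}<\eps\le\eps_n$, and $n(\eps)=1$ for $\eps>\eps_1$. Let $\chi_n$ be a smooth function with compact support in $U_n$ that equals $1$ near $K_n$. For a moderate net $(v_\eps)_\eps$ on $Y$, define
\[
\phi(v)_\eps=\chi_{n(\eps)}\cdot(v_\eps\circ f_{n(\eps)})\in\Cnt\infty(X).
\]
Let $K\csub X$, and choose $L\csub Y$ with $f_n(K)\subseteq L$ for large $n$. For small $\eps$, the cut-off function equals $1$ near $K$, and the chain rule gives
\begin{equation}\label{log estimate}
\norm{\phi(v)_\eps}_{K,k}\le C\abs{\log\eps}^k\norm{v_\eps}_{L,k},
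\end{equation}
where $C$ depends only on $K$, $L$ and $k$. So $\phi$ preserves moderateness and negligibility, and induces a multiplicative $\GenC$-linear map $\Gen(Y)\to\Gen(X)$. Define $\psi\colon\Gen(X)\to\Gen(Y)$ in the same way, using $f^{-1}_{n(\eps)}$ with the same function $n(\eps)$. By c-boundedness, $\phi(\psi(u))_\eps=u_\eps$ and $\psi(\phi(v))_\eps=v_\eps$ on any given compact set, for small $\eps$. Hence $\psi=\phi^{-1}$.
\end{proof}

\begin{rem}
The isomorphism just constructed commutes with complex conjugation. By (\ref{log estimate}), it is a homeomorphism for the sharp topologies. It also matches the subalgebras $\Gen^\infty$ of regular generalized functions, for which the exponent $N$ in the moderateness estimates does not depend on $k$. So the counterexamples below persist if isomorphisms are required to preserve these structures.
\end{rem}

\section{Manifolds determined by their algebras}
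We begin with smooth parameter dependence, where no restriction on the manifolds is needed.

\begin{thm}\label{smooth parameter}
The algebras $\Gensm(X)$ and $\Gensm(Y)$ are isomorphic iff $X$ and $Y$ are diffeomorphic.
\end{thm}
\begin{proof}
A diffeomorphism induces an isomorphism by pullback. Conversely, given an isomorphism, let $(f_\eps)_\eps$ be the smooth net provided by theorem~\ref{pullback}(2). By lemma~\ref{inverse pair}, we can choose exhaustions $(K_j)_j$, $(L_j)_j$ by compact submanifolds with boundary, and numbers $\eps_1>\eps_2>\cdots$, as in (\ref{interlace}). That is, for each $\eps\le\eps_j$, the map $f_\eps$ embeds a neighbourhood of $K_j$ as an open subset of $Y$, and
\[
L_{j-1}\subseteq f_\eps(K_j)\subseteq L_j^\circ.
\]
As $\eps$ runs through $[\eps_{j+1},\eps_j]$, the maps $f_\eps$ form a smooth isotopy of embeddings of $K_j$ into the manifold $L_j^\circ$. By the isotopy extension theorem \cite[Ch.~8, Thm.~1.3]{Hirsch}, there is a diffeomorphism $H_j$ of $Y$, with compact support in $L_j^\circ$, such that $H_j\circ f_{\eps_{j+1}}=f_{\eps_j}$ on $K_j$. Put
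\[
F_j=H_1\circ\dots\circ H_{j-1}\circ f_{\eps_j}\colon K_j\to Y.
\]
Then $F_{j+1}=F_j$ on $K_j$. So the $F_j$ define an injective local diffeomorphism $F\colon X\to Y$. Each of $H_1,\dots,H_{j-1}$ is supported in $L_{j-1}$, and therefore maps $L_{j-1}$ onto itself. Hence $F(K_j)\supseteq L_{j-1}$ for each $j$, and $F$ is surjective.
\end{proof}

For $\Gen(X)$ there are no such isotopies. We say that $X$ is \emph{of finite type} if it is diffeomorphic to the interior of a compact manifold with possibly empty boundary. In that case, we can use a collar instead. The argument adapts the stretching technique of Brown \cite{Brown} and Stallings \cite{Stallings}.

\begin{prop}\label{finite type}
If $X$ is of finite type and $Y$ is asymptotically diffeomorphic to $X$, then $Y$ is diffeomorphic to $X$.
\end{prop}
\begin{proof}
Write $X=X_0\cup(B\times[0,\infty))$, where $X_0$ is compact with boundary $B=B\times\{0\}$, and put $X_s=X_0\cup(B\times[0,s])$. If $0\le r<s<t<u$, there is a diffeomorphism of $X$ with compact support in $B\times(r,u)$ that maps $X_s$ onto $X_t$. We call it a stretching. (If $B=\emptyset$, it is the identity.)

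Let $(f_n)_n$ be an asymptotic diffeomorphism from $X$ to $Y$. Choose successively $C\csub Y$, $s>1$, $D\csub Y$ and $b>1$ such that, for all large $n$,
\begin{equation}\label{collars}
f_n(X_1)\subseteq C\subseteq f_n(X_s),\qquad f_n(X_{s+1})\subseteq D\subseteq f_n(X_b^\circ).
\end{equation}
Fix one such $n$. The open set $V=f_n(X_b^\circ)$ is diffeomorphic to $X$. We claim that it has the following property.
\begin{itemize}
\item[$(*)$] For all $A\csub V$ and $E\csub Y$, there is a diffeomorphism $H$ of $Y$ that is the identity on $A$ and satisfies $H(V)\supseteq E$.
\end{itemize}
Indeed, $A\subseteq f_n(X_t)$ for some $t\in(1,b)$. Transporting the inverse of a stretching by $f_n$, we obtain a diffeomorphism $S$ of $Y$, with compact support in $V$, such that $S(A)\subseteq f_n(X_1)\subseteq C$. Next choose $R>s+1$ and $m$ such that (\ref{collars}) holds for $f_m$, the domain of $f_m$ contains $X_{R+1}$, and $S(E)\subseteq f_m(X_R)$. Take a stretching supported in $B\times(s,R+1)$ that maps $X_{s+1}$ onto $X_R$. Transport it by $f_m$ and extend it by the identity. The resulting diffeomorphism $T$ of $Y$ is the identity on $C$, and
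\[
T(V)\supseteq T(D)\supseteq T(f_m(X_{s+1}))=f_m(X_R)\supseteq S(E).
\]
Since $S(V)=V$, the map $H=S^{-1}\circ T\circ S$ is as required in $(*)$.

By conjugation, $(*)$ also holds for the image of $V$ under any diffeomorphism of $Y$. Let $(A_k)_{k\ge0}$ and $(E_k)_{k\ge0}$ be exhaustions of $V$ and $Y$ with $A_0=E_0=\emptyset$, and let $G_0=\id_Y$. Suppose that $G_k$ is a diffeomorphism of $Y$ with $G_k(V)\supseteq E_k$. By $(*)$, there is a diffeomorphism $H_k$ that is the identity on $G_k(A_k)\cup E_k$ and satisfies $H_k(G_k(V))\supseteq E_{k+1}$. Put $G_{k+1}=H_k\circ G_k$.

The sequence $(G_k)_k$ is eventually constant on each compact subset of $V$, so it converges to an injective local diffeomorphism $G\colon V\to Y$. If $y\in E_k$, then $y=G_k(x)$ for some $x\in V$. All $H_l$ with $l\ge k$ fix $y$, so $G(x)=y$. Thus $G$ is a diffeomorphism.
\end{proof}

To deal with components and ends, we need a simple selection argument.

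\begin{lemma}\label{components}
Let $f_n\colon U_n\to V_n$ be an asymptotic diffeomorphism from $X$ to $Y$. Let $X'\subseteq X$ and $Y'\subseteq Y$ be closed subsets that are submanifolds of codimension $0$, possibly with boundary. Suppose that $f_n(X'\cap U_n)\subseteq Y'$ for large $n$. Then, after passing to a subsequence, there is a map $\theta\colon\pi_0(X')\to\pi_0(Y')$ with the following property: each compact subset of a component $A$ of $X'$ is mapped into a fixed compact subset of $\theta(A)$ by $f_n$, for all large $n$.
\end{lemma}
\begin{proof}
Choose a point $x_A$ in each of the countably many components $A$. For large $n$, the points $f_n(x_A)$ lie in a compact subset of $Y'$, which meets only finitely many components. By a diagonal argument, we may assume that they eventually lie in one component $\theta(A)$. Any compact subset of $A$ is contained in a connected compact set $K\subseteq A$ with $x_A\in K$. For large $n$, the set $f_n(K)$ is connected and lies in a fixed $L\csub Y'$. Hence it lies in the compact set $L\cap\theta(A)$.
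\end{proof}

\begin{prop}\label{surfaces}
Asymptotically diffeomorphic connected surfaces are diffeomorphic.
\end{prop}
\begin{proof}
By the theorem of Ker\'ekj\'art\'o and Richards \cite[Thm.~1]{Richards}, a connected surface is determined up to homeomorphism by its genus, its orientability class, and its space of ends together with the subsets of non-planar and of non-orientable ends. The orientability class records whether the surface is orientable and whether it has a non-orientable end. For a non-orientable surface without such ends, it also records the parity of the number of cross caps in all sufficiently large compact subsurfaces. Since homeomorphic smooth surfaces are diffeomorphic \cite{Munkres}, it suffices to compare these data. By proposition~\ref{finite type}, we may assume that both surfaces are non-compact.

Let $(f_n)_n$ be an asymptotic diffeomorphism from $X$ to $Y$. Each compact subsurface $K$ of $X$ is diffeomorphic to a subsurface $f_n(K)$ of $Y$. For large $K$ and $n$, the latter contains any prescribed compact set. The same is true with $X$ and $Y$ interchanged. So the genus, the orientability and, where it is defined, the parity agree.

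Choose exhaustions as in (\ref{interlace}), and put $X^j=X\setminus K_j^\circ$, $Y^j=Y\setminus L_j^\circ$. For large $n$, the map $f_n$ sends $X^{j+1}$ into $Y^j$ and $f_n^{-1}$ sends $Y^j$ into $X^j$, wherever they are defined. Lemma~\ref{components} and a diagonal argument yield maps
\[
\theta_j\colon\pi_0(X^{j+1})\to\pi_0(Y^j),\qquad\theta_j'\colon\pi_0(Y^j)\to\pi_0(X^j).
\]
Following a point through $f_n$ and $f_n^{-1}$, we see that $\theta'_j\circ\theta_j$ and $\theta_j\circ\theta'_{j+1}$ are the maps induced by inclusion. So we obtain mutually inverse homeomorphisms between the spaces of ends $\varprojlim\pi_0(X^j)$ and $\varprojlim\pi_0(Y^j)$. If a component $A$ contains a non-planar or a non-orientable compact subsurface, then so does $\theta_j(A)$, and likewise for $\theta'_j$. Hence the two distinguished sets of ends correspond.
\end{proof}

\begin{thm}\label{rigidity}
Suppose that $\dim X\le2$, or that each component of $X$ is of finite type. Then every manifold $Y$ with $\Gen(Y)\cong\Gen(X)$ is diffeomorphic to $X$.
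\end{thm}
\begin{proof}
Theorem~\ref{classification} gives an asymptotic diffeomorphism $(f_n)_n$ from $X$ to $Y$. Apply lemma~\ref{components} to it and to its inverse, with $X'=X$ and $Y'=Y$. We obtain mutually inverse bijections between the sets of components. The restrictions of the $f_n$ form an asymptotic diffeomorphism between corresponding components. Now apply propositions~\ref{finite type} and~\ref{surfaces}, noting that connected manifolds of dimension at most $1$ are of finite type.
\end{proof}

\section{Open subsets of $\R^d$ with isomorphic algebras}
We identify $\R^4$ with $\C^2$. Let $W=\C\times(0,\infty)$, which is diffeomorphic to $\R^3$. We regard $W\times S^1$ as an open subset of $\R^4$ by means of $((w,r),\zeta)\mapsto(w,r\zeta)$. Consider the solid torus
\[
V=\{(w,r)\in W:(\abs w-2)^2+(r-2)^2\le1\}
\]
and the map $\vartheta\colon V\to S^1$, $\vartheta(w,r)=w/\abs w$. We orient the core circle of $V$ so that $\vartheta$ has degree $1$ on it.

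The next lemma is the familiar fact that the square of a Dehn twist on an unknotted torus extends over four-space (cf.\ \cite{Montesinos}).

\begin{lemma}\label{twist}
There is a diffeomorphism $\tau$ of $\R^4$ such that $\tau(x,\zeta)=(x,\vartheta(x)^2\zeta)$ for all $(x,\zeta)\in V\times S^1$.
\end{lemma}
\begin{proof}
On $\{(w,z)\in\C^2:w\ne0\}$, write $w=e^{s+it}$, and use the coordinates $t\in\R/2\pi\Z$ and $v=(s,z)\in\R\times\C=\R^3$. The prescribed map is $(t,v)\mapsto(t,R_{2t}v)$, where $R_t$ is the rotation by the angle $t$ about the first axis. Choose $\rho_0>0$ such that $\abs v\le\rho_0$ on $V\times S^1$.

The loop $t\mapsto R_{2t}$ is null-homotopic in $SO(3)$. So there is a smooth map $(t,\rho)\mapsto B(t,\rho)\in SO(3)$ that equals $R_{2t}$ for $\rho\le\rho_0$ and equals the identity for $\rho\ge\rho_0+1$. Then $(t,v)\mapsto(t,B(t,\abs v)v)$ is a diffeomorphism of $\{w\ne0\}$ with compact support. Extend it by the identity.
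\end{proof}

The closed curve
\[
c(t)=\big((2+\tfrac12\cos t)e^{2it},\,2+\tfrac12\sin t\big),\qquad t\in\R/2\pi\Z,
\]
winds twice around $V$. Being a torus knot of type $(2,1)$, it is unknotted in $W$. So there is a compactly supported diffeomorphism $h$ of $W$ that maps a closed tubular neighbourhood $V'\subseteq V^\circ$ of $c$ onto $V$, and maps $c$ onto the oriented core. The solid tori $V_n=h^n(V)$, $n\ge0$, satisfy $V_n=h^{n+1}(V')\subseteq V_{n+1}^\circ$. Their union is the usual model of the complement of the dyadic solenoid in $S^3$.

Put $K_n=V_n\times S^1\subseteq\R^4$. The group $\pi_1(K_n)\cong\Z^2$ has a basis consisting of the class $\ell_n$ of the core of $V_n$ and the class $\sigma$ of the factor $S^1$. In $\pi_1(K_{n+1})$ we have $\ell_n=2\ell_{n+1}$.

Extend $h\times\id_{S^1}$ by the identity to a diffeomorphism $\hat h$ of $\R^4$, and put $\tau_n=\hat h^n\circ\tau\circ\hat h^{-n}$. On $K_n$ we have $\tau_n(x,\zeta)=(x,\vartheta(h^{-n}(x))^2\zeta)$. Therefore
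\begin{equation}\label{twists}
\tau_n(K_j)=K_j\quad(j\le n),\qquad \tau_{n*}\ell_n=\ell_n+2\sigma,\qquad\tau_{n*}\sigma=\sigma.
\end{equation}
For a sequence $a=(a_n)_{n\ge0}$ of zeros and ones, define diffeomorphisms of $\R^4$ by $g_0=\id$ and $g_{n+1}=g_n\circ\tau_n^{a_n}$. Put $L_n=g_n(K_n)$. By (\ref{twists}),
\begin{equation}\label{filtration}
g_n(K_j)=L_j\qquad\text{for all }j\le n.
\end{equation}
In particular $L_n\subseteq L_{n+1}^\circ$, so that
\[
\Omega_a=\bigcup_nL_n
\]
is a connected open subset of $\R^4$. The zero sequence gives $\Omega_0=\bigcup_nK_n$.

\begin{lemma}\label{groups}
Let $\alpha=\sum_{k\ge0}a_k2^{k+1}\in\Z_2$. Then $\pi_1(\Omega_a)$ is isomorphic to
\[
\Lambda_a=\{(u,v)\in\Z[\tfrac12]^2:v-\alpha u\in\Z_2\}\subseteq\Q^2,
\]
and each map $\pi_1(L_n)\to\pi_1(\Omega_a)$ is injective.
\end{lemma}
\begin{proof}
The group $\pi_1(L_n)\cong\Z^2$ has the basis $x_n=g_{n*}\ell_n$, $y=g_{n*}\sigma$. By (\ref{twists}), the inclusion $L_n\subseteq L_{n+1}$ preserves $y$, and
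\[
2x_{n+1}=g_{n+1*}\ell_n=g_{n*}(\ell_n+2a_n\sigma)=x_n+2a_ny.
\]
Put $\alpha_n=\sum_{k<n}a_k2^{k+1}$. The assignments $y\mapsto(0,1)$, $x_n\mapsto2^{-n}(1,\alpha_n)$ respect these relations. So they define compatible embeddings of the groups $\pi_1(L_n)$ into $\Q^2$, and $\pi_1(\Omega_a)$ is the union of the images.

This union lies in $\Lambda_a$, because $\alpha-\alpha_n\in2^n\Z_2$. Conversely, subtracting a multiple of some $x_n$ from an element of $\Lambda_a$, we obtain an element $(0,v)$ with $v\in\Z[\frac12]\cap\Z_2=\Z$.
\end{proof}

The $\Lambda_a$ are groups of the kind introduced by Pontrjagin \cite{Pontrjagin}.

\begin{thm}\label{open sets}
For each $d\ge4$, there is a family of continuum many connected open subsets of $\R^d$ whose Colombeau algebras are all isomorphic and whose fundamental groups are pairwise non-isomorphic.
\end{thm}
\begin{proof}
By (\ref{filtration}), the maps $g_n\colon K_n^\circ\to L_n^\circ$ form an asymptotic diffeomorphism from $\Omega_0$ to $\Omega_a$. Their products with the identity of $\R^{d-4}$ form one from $\Omega_0\times\R^{d-4}$ to $\Omega_a\times\R^{d-4}$. By theorem~\ref{classification}, all the algebras $\Gen(\Omega_a\times\R^{d-4})$ are isomorphic.

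The subgroup $\Lambda_a$ of $\Q^2$ determines $a$. Indeed, for each $n$ it contains an element $(2^{-n},v)$, and any such element satisfies $\alpha\equiv2^nv\pmod{2^n}$. An isomorphism $\Lambda_a\to\Lambda_{a'}$ is the restriction of an element of the countable group $GL_2(\Q)$. So for each $a$, there are at most countably many $a'$ with $\Lambda_{a'}\cong\Lambda_a$. Hence the groups $\Lambda_a$ fall into continuum many isomorphism classes, and we choose one $a$ for each class.
\end{proof}

For an explicit pair, let $a$ be any sequence that is not eventually periodic, so that $\alpha\notin\Q$. If $(u,v)\in\Lambda_a$ is divisible by all powers of $2$, then $v-\alpha u=0$, so $u=v=0$. On the other hand, $\Lambda_0=\Z[\frac12]\oplus\Z$. Thus $\Omega_a$ and $\Omega_0$ are not homotopy equivalent.

In \cite[\S2]{Vernaeve} it is observed that $\Genld[X,Y]=\Gen[X,Y]$ under a topological assumption on $X$. The same pair shows that this equality fails in general, and that locally defined functions cannot be avoided in theorem~\ref{pullback}(1).

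\begin{cor}
Let $a$ be not eventually periodic. Then no isomorphism $\Gen(\Omega_a)\to\Gen(\Omega_0)$ is given by composition with an element of $\Gen[\Omega_0,\Omega_a]$. In particular, $\Gen[\Omega_0,\Omega_a]\ne\Genld[\Omega_0,\Omega_a]$.
\end{cor}
\begin{proof}
Suppose that $f\in\Gen[\Omega_0,\Omega_a]$ induces an isomorphism, and let $g\in\Genld[\Omega_a,\Omega_0]$ induce its inverse. There is $j$ such that, for small $\eps$, we have $f_\eps(K_0)\subseteq L_j$ and $g_\eps$ is defined on $L_j$. By lemma~\ref{inverse pair}(1), $g_\eps\circ f_\eps\colon K_0\to\Omega_0$ is homotopic to the inclusion for small $\eps$. So $f_{\eps*}\ell_0$ is non-zero in $\pi_1(L_j)$, and hence in $\pi_1(\Omega_a)$.

But $f_\eps$ is defined on all of $\Omega_0$, where $\ell_0=2^n\ell_n$ for each $n$. So $f_{\eps*}\ell_0$ is divisible by all powers of $2$ in $\Lambda_a$, a contradiction. The last statement now follows from theorem~\ref{pullback}(1), since isomorphisms exist.
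\end{proof}

\section{Smooth structures with isomorphic algebras}
The preceding examples differ in their topology. We now show that $\Gen(X)$ can also fail to determine the smooth structure when the topology is given.

By lemma~\ref{Milnor bundle}, there is a closed, simply connected, stably parallelizable $17$-manifold $N$ and a map $\nu\colon N\to Q$ to a finite complex carrying a real vector bundle $\xi$, with the following two properties. The bundle $\xi$ is trivial as a topological $\R^k$-bundle, and the class $p_2(\nu^*\xi)$ is non-zero on $H_8(N;\F_7)$. Here $k$ can be any sufficiently large integer.

For $n\ge1$, let $Z_n$ be the product of $N$ with the $3$-dimensional lens space $L(7^n,1)$, and fix a generator of $\pi_1(Z_n)=\Z/7^n$. For each $n\ge1$ and each $b\in\Z/7^n$, attach a copy $Z_{n,b}$ of $Z_n$ to $\R^{20}$ by connected sum at the point
\[
(n,e^{2\pi ib/7^n},0)\in\R\times\C\times\R^{17}.
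\]
We use disjoint balls of radius less than $1/4$. For fixed $n$, we let the attaching maps differ only by rotations of the factor $\C$. Call the resulting manifold $Z$. Its fundamental group $\Gamma$ is the free product of the cyclic groups $C_{n,b}=\pi_1(Z_{n,b})$, with distinguished generators $c_{n,b}$ of order $7^n$.

The map $Z_n\to N\to Q$ can be deformed so as to be constant on a ball. We use it on the summands $Z_{n,0}$, and extend by a constant to obtain a map $Z\to Q$. Let $E\to Z$ be the pullback of $\xi$, made into a smooth vector bundle.

Let $\T=\R^2/\Z^2$. For $\beta\in\Z_7$, choose integers $\beta_n\equiv\beta\pmod{7^n}$, and define a homomorphism
\[
\rho_\beta\colon\Gamma\to\T,\qquad\rho_\beta(c_{n,b})=7^{-n}(1,b+\beta_n).
\]
Let $P_\beta\to Z$ be the flat principal $\T$-bundle with holonomy $\rho_\beta$, and let $X_\beta\to E$ be its pullback to $E$. Then $X_\beta$ is a connected manifold of dimension $22+k$.

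\begin{lemma}\label{same}
Each $X_\beta$ is both homeomorphic and asymptotically diffeomorphic to $X_0$.
\end{lemma}
\begin{proof}
Since $E$ is topologically trivial over $Z$, the manifold $X_\beta$ is homeomorphic to $P_\beta\times\R^k$. Choose a smooth function $\omega\colon\R\to\R$ with $\omega(t)=2\pi\beta_n/7^n$ for $\abs{t-n}\le1/3$, $n\ge1$. The map $(t,z,y)\mapsto(t,e^{i\omega(t)}z,y)$ induces a diffeomorphism $\psi$ of $Z$ that carries $Z_{n,b}$ identically to $Z_{n,b+\beta_n}$. Thus $\rho_\beta=\rho_0\circ\psi_*$. So $P_\beta\cong\psi^*P_0$, and $P_\beta$ is diffeomorphic to $P_0$. This proves the first statement.

Let $E_m\subseteq E$ be the open set lying over the half-space $t<m+\frac12$ with its attached summands. Its fundamental group is generated by the $c_{n,b}$ with $n\le m$. On this group $\rho_\beta=A_m\circ\rho_0$, where $A_m$ is the automorphism $(u,v)\mapsto(u,v+\beta_mu)$ of $\T$. Applying $A_m$ in the fibres, we obtain a diffeomorphism between the parts of $X_0$ and $X_\beta$ over $E_m$ that covers the identity of $E_m$. The projections to $E$ are proper and the $E_m$ increase to $E$. So these diffeomorphisms and their inverses are c-bounded.
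\end{proof}

Write $\widetilde E$ for the universal cover of $E$, so that $X_\beta=(\widetilde E\times\T)/\Gamma$. The universal cover of $X_\beta$ is $\widetilde X=\widetilde E\times\R^2$, with deck group
\[
\Pi_\beta=\{(\gamma,v)\in\Gamma\times\R^2:v+\Z^2=\rho_\beta(\gamma)\}.
\]
As $\Gamma$ has trivial centre, the centre of $\Pi_\beta$ is $\Z^2$, and the quotient by it is $\Gamma$. The group $\Pi_\beta$ acts on $\mathcal H=H_8(\widetilde X;\F_7)$ through $\Gamma$, and this action of $\Gamma$ does not depend on $\beta$. The second Pontrjagin class of the tangent bundle of $\widetilde X$ defines a $\Gamma$-invariant linear form $p\colon\mathcal H\to\F_7$.

\begin{lemma}\label{marking}
The form $p$ is non-zero on the subspace of $\mathcal H$ fixed by $C_{n,b}$ iff $b=0$.
\end{lemma}
\begin{proof}
The space $\widetilde X$ deformation retracts onto the universal cover of $Z$. The latter consists of copies of $\R^{20}$ and of $S^3\times N$, with balls removed, glued along $19$-spheres. The copies of $S^3\times N$ are indexed by the cosets $\gamma C_{m,e}$, where $m\ge1$, $e\in\Z/7^m$ and $\gamma\in\Gamma$. By the Mayer--Vietoris sequence, $\mathcal H$ is a direct sum of copies of $H_8(S^3\times N;\F_7)$, one for each coset, and $\Gamma$ permutes these summands as it permutes the cosets.

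The manifold $S^3\times N$ is stably parallelizable. So on each of its copies, the tangent bundle of $\widetilde X$ is stably isomorphic to the pullback of the vector bundle $E$. Hence $p$ is non-zero on the summand with index $\gamma C_{m,e}$ iff $e=0$.

Let $C=C_{n,b}$. It acts trivially on the summand with index $C$, because its action on $S^3\times N$ extends to a circle action. In a free product, $C\cap\gamma C_{m,e}\gamma^{-1}$ is trivial unless $\gamma C_{m,e}=C$. So $C$ permutes all other summands freely. The $C$-fixed elements of $\mathcal H$ are therefore those of the form $y_0+\sum_{c\in C}cy$, with $y_0$ in the summand with index $C$ and $y$ in the sum of the others. On such an element, $p$ takes the value $p(y_0)+7^np(y)=p(y_0)$.
\end{proof}

\begin{thm}\label{exotic}
In each sufficiently large dimension, there is a family of continuum many connected manifolds that are all homeomorphic and have isomorphic Colombeau algebras, but are pairwise non-diffeomorphic.
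\end{thm}
\begin{proof}
By lemma~\ref{same} and theorem~\ref{classification}, it suffices to show that for each $\beta\in\Z_7$, there are at most countably many $\beta'$ such that $X_{\beta'}$ is diffeomorphic to $X_\beta$.

A diffeomorphism $X_\beta\to X_{\beta'}$ lifts to $\widetilde X$ and induces an isomorphism $\Pi_\beta\to\Pi_{\beta'}$. This in turn induces an automorphism $A=(a_{ij})\in GL_2(\Z)$ of the centre and an automorphism $\varphi$ of $\Gamma$. If $\gamma\in\Gamma$ has finite order $m$ and $\tilde\gamma\in\Pi_\beta$ is a lift of it, then $\tilde\gamma^m\in\Z^2$ and $\rho_\beta(\gamma)=\frac1m\tilde\gamma^m+\Z^2$. Consequently
\begin{equation}\label{labels}
\rho_{\beta'}(\varphi(\gamma))=A\rho_\beta(\gamma)\qquad\text{for all $\gamma\in\Gamma$ of finite order}.
\end{equation}

The maximal finite subgroups of the free product $\Gamma$ are the conjugates of the groups $C_{n,b}$. So $\varphi(C_{n,0})$ is conjugate to $C_{n,b}$ for some $b$, with the same $n$ since the orders agree. The lifted diffeomorphism acts on $\mathcal H$ in a $\varphi$-equivariant way and preserves $p$. Hence $b=0$ by lemma~\ref{marking}.

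Now apply (\ref{labels}) to $\gamma=c_{n,0}$. It shows that $A(1,\beta)$ is congruent modulo $7^n$ to a multiple of $(1,\beta')$. As this holds for each $n$,
\[
a_{21}+a_{22}\beta=\beta'(a_{11}+a_{12}\beta)\qquad\text{in }\Z_7.
\]
Here $a_{11}+a_{12}\beta\ne0$, since otherwise $A(1,\beta)=0$. So $\beta'$ is determined by $\beta$ and by the element $A$ of the countable group $GL_2(\Z)$.
\end{proof}

\appendix
\section{Two facts from differential topology}
For completeness, we record the two known results used above in the form in which we need them.

\begin{lemma}\label{near identity}
Let $(h_\eps)_\eps$ be a c-bounded net of smooth maps from open subsets of $X$ to $X$ that converges to $\id_X$ in the $\Cnt1$-sense on compact sets. Let $K,K'\csub X$ with $K\subseteq(K')^\circ$. Then, for small $\eps$, the map $h_\eps$ is injective on $K$, its differential is invertible at each point of $K$, and $K\subseteq h_\eps(K')$.
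\end{lemma}
\begin{proof}
Cover $K$ by finitely many sets $B_i$, each of which is the closed unit ball of a chart in which the concentric closed ball $2B_i$ of radius $2$ is defined and lies in $K'$. For small $\eps$, the map $r=h_\eps-\id$ is defined on $2B_i$ in each of these charts, and satisfies $\abs r\le1$ and $\norm{Dr}\le\frac12$ there. So $h_\eps$ is injective on $2B_i$, with invertible differential. For $y\in B_i$, the contraction $x\mapsto y-r(x)$ of $2B_i$ has a fixed point, which $h_\eps$ maps to $y$.

Finally, if two points of $K$ have the same image, their distance is at most twice the maximal displacement of $h_\eps$ on $K$. For small $\eps$ they therefore lie in a common $2B_i$, and hence coincide.
\end{proof}

\begin{lemma}\label{Milnor bundle}
Let $Q$ be obtained from $S^7$ by attaching an $8$-cell by a map of degree $7$. For each sufficiently large $k$, there is a real vector bundle $\xi$ of rank $k$ over $Q$ that is trivial as a topological $\R^k$-bundle and satisfies $p_2(\xi)\ne0$ in $H^8(Q;\Z)=\Z/7$. Moreover, there are a closed, simply connected, stably parallelizable $17$-manifold $N$ and a map $\nu\colon N\to Q$ such that $p_2(\nu^*\xi)$ is non-zero on $H_8(N;\F_7)$.
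\end{lemma}
\begin{proof}
The bundle is due to Milnor \cite[\S\S8--9]{Milnor}. A generator of $\widetilde{KO}(S^8)$ has $p_2=\pm6$, and Milnor shows that its image in the group of stable topological microbundles over $S^8$ is divisible by $7$. Let $\xi$ be its pullback under the map $Q\to S^8$ that collapses $S^7$. Then $p_2(\xi)\ne0$. The composition of this map with a self-map of $S^8$ of degree $7$ is null-homotopic, so $\xi$ is stably trivial as a microbundle. By Kister's theorem \cite{Kister}, it becomes trivial as a topological $\R^k$-bundle after adding a trivial bundle of sufficiently large rank.

Embed a simplicial model of $Q$ of dimension $8$ in $\R^{18}$. Let $N$ be the boundary of a smooth regular neighbourhood $R$, and let $\nu$ be the restriction of a deformation retraction of $R$ onto $Q$. As a closed hypersurface of $\R^{18}$, the manifold $N$ is stably parallelizable. By general position, the pair $(R,N)$ is $9$-connected. So $N$ is simply connected, and $\nu$ induces an isomorphism on $H_8(\,\cdot\,;\F_7)$. Since the reduction $H^8(Q;\Z)\to H^8(Q;\F_7)$ is bijective, the last assertion follows.
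\end{proof}

\end{document}
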